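\documentclass[12pt]{article}

\usepackage[margin=1.15in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsthm,amsmath,amssymb}
\usepackage[round]{natbib}
\usepackage[pdfborder={0 0 0}]{hyperref}
\usepackage[capitalize]{cleveref}

\newtheorem{lemma}{Lemma}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{example}{Example}

\newcommand{\eqdef}{\triangleq}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\ind}{\mathbf{1}}
\newcommand{\ip}[2]{\langle #1,\,#2\rangle}

\title{Common Knowledge, by Degrees}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
\citet{GM24} show that common knowledge, redefined so as not to require simultaneity, characterizes the best equilibrium of two-player coordinated-attack games in which failure is infinitely costly. We characterize the best equilibrium for \emph{every} cost of failure, with any number of players, arbitrary signals, and a finite or infinite horizon. To do so, we define a \emph{degree} of common knowledge, which does not depend on payoffs and equals one exactly when their notion holds. It is optimal to attack as soon as one knows that this degree is at least the break-even probability. Common $p$-belief, which was suggested for this role, fails to fill it at every finite cost, and we find the exact levels of common belief that are necessary and that are sufficient for positive welfare. We also show that the depth of reasoning needed for near-optimal play grows linearly with the cost of failure.
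\end{abstract}

\tableofcontents
\clearpage

{\raggedleft\small
\emph{``But to us, probability is the very guide of life.''}

\footnotesize ---Joseph Butler, The Analogy of Religion

}

\section{Introduction}

A group that can never afford to miscoordinate must act on common knowledge. Most groups can afford to miscoordinate once in a while. On what should they act?

\citet{GM24} make the first of these statements precise for players whose clocks and messages are subject to timing frictions. Since such frictions can prevent traditional common knowledge from arising \citep{HM90}, they redefine it so that each player's knowledge is evaluated at her own moment. They then study two generals who gain $1$ if both attack in time under favorable conditions, and lose $L$ if an attack is launched and fails. Their main result on this game (Theorem~7 there) concerns $L=\infty$: whatever the communication technology, the best equilibrium is to attack as soon as it is common knowledge, in their sense, that the attack will succeed. For finite $L$, they remark without proof that an analogous result holds with a similarly redefined common $p$-belief.

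Finite losses, however, bring in a new consideration. Suppose that conditions are favorable with probability $1/2$. General $\alpha$ observes them and informs general $\beta$ by a messenger who gets lost one time in a thousand. No reply is possible, and $L=100$. When no messenger arrives, $\beta$ regards the conditions as a coin toss. She should nonetheless attack. If conditions are favorable, then $\alpha$ is attacking anyway, and staying behind would \emph{cause} a failure. What matters to a player is therefore not just how likely success is, but how often she is the one who enables an attack to succeed, compared with how often she is the one who exposes the army to risk.

We turn this comparison into a definition. Give each player, at each moment, a \emph{confidence} between $0$ and $1$. Call the most confident player at any moment the \emph{optimist}, and the player who is least confident at her deadline the \emph{pessimist}. We require each confidence to equal a ratio of two beliefs of its holder:
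\[
\frac{\Pr(\text{the fact is true and I am the pessimist})}{\Pr(\text{I am the optimist})}.
\]
Like the fixed-point definition of common knowledge, this condition is circular. In \cref{sec:degree} we show that it can always be met, and that it determines the confidence of the optimist uniquely. We call this number, $\lambda$, the \emph{degree of common knowledge} of the fact. It equals $1$ precisely when common knowledge in the sense of \citet{GM24} is attained by the deadlines.

Our main result (\cref{thm:main} in \cref{sec:game}) is that this single random variable solves the game for all $L\in(0,\infty]$ at once. It is a welfare-maximizing equilibrium for each player to attack as soon as she knows that $\lambda\ge L/(1+L)$. The generals then earn exactly what a lone commander would earn if she were told that her chance of success is $\lambda$. This holds for any number of players, any private signals, random deadlines, and a finite or infinite horizon. The theorem of \citet{GM24} is the endpoint $L=\infty$ in their family of games.

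Could common belief have served instead? In \cref{sec:belief} we show that it could not. For every finite $L$ there is a five-state game in their family in which attacking upon common $b$-belief is suboptimal for every $b$. We also determine exactly what common belief does tell us. With $n$ players, common $b$-belief is sufficient for positive welfare in all games if and only if $b>nL/(1+nL)$, and necessary in all games if and only if $b\le L/(n(1+L))$. As $L\to\infty$, the second threshold tends to $1/n$ rather than to~$1$.

Finally, in \cref{sec:depth} we show that the degree of common knowledge is determined by the players' belief hierarchies, and quantify how much of these hierarchies is needed. For a fixed number of players and $L\ge1$, the worst-case cost of using only $k$ orders of beliefs is of order $\min\{1,L/k\}$, uniformly over finite horizons.

\subsection{Further Related Literature}

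Common $p$-belief is due to \citet{MS89}; we use its fixed-point form, following \citet{FH94}. Probabilistic coordinated attack is studied by \citet{Rubinstein89}, \citet{HT93}, and \citet{MorrisShin97}, the last of whom stress the difference between good protocols and equilibria when interests diverge. Approximations of common knowledge that bound errors on average include weak common $p$-belief \citep{Geanakoplos94,Morris99} and $(\delta,\varepsilon)$-common knowledge \citep{PST26}. These were developed for agreement theorems, and resemble the hypothesis of our Induction Rule. Beliefs about one's own rank in optimism appear in the analysis of global games by \citet{MSY16}.

Several of our tools are adapted from elsewhere. On a finite state space, the nested level sets of $\lambda$ are an instance of the decomposition that underlies lexicographically optimal bases \citep{Fujishige80}, egalitarian allocations in convex games \citep{DR89}, and balanced loads \citep{Hajek90}. The necessity bound in \cref{sec:belief} is a critical-path argument in the manner of \citet{KM97}. The upper bound in \cref{sec:depth} combines the regularizer of \citet{Sherman17} \citep[see also][]{CST21} with a lagged correction term as in \citet{MT20}.

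A tradeoff of order $1/k$ is familiar from randomized coordinated attack against an adversary \citep{VL96,KLR26}. There, $k$ counts communication rounds. Here it counts orders of beliefs, and the benchmark is the optimum under an arbitrary prior. For general zero-sum games, finitely many orders of beliefs do not approximate the value uniformly \citep{GPR21}.

\section{Preliminaries}\label{sec:prelims}

\subsection{Model}

\paragraph{Players and states of nature} There is a set $N$ of $n\ge2$ players and a horizon $T\in\{1,2,\ldots\}\cup\{\infty\}$. Times are integers $0\le t<T$. A \emph{state of nature} is drawn from a probability space $(\Omega,\F,\Pr)$, and determines:
\begin{itemize}
\item an \emph{attack prospect} $q\in\{0,1\}$;
\item for each player $i$, a \emph{birth date} $z_i\in\NN\cup\{\infty\}$ and an integer \emph{deadline} $0\le\hat t_i<T$;
\item for each player and time, a \emph{private signal} in some measurable space;
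\item for each sender, recipient, and time, a \emph{delay} in $\{1,2,\ldots\}\cup\{\infty\}$.
\end{itemize}
The joint distribution of these is arbitrary. Equalities and inclusions are understood almost surely, and all $\sigma$-algebras contain the null sets.

\paragraph{Play and payoffs} At each time $t\ge z_i$, player $i$ observes her current signal and the messages that arrive at $t$, along with their senders. Her \emph{view} lists her observations so far, indexed by her \emph{subjective time} $t-z_i$. As a measurable function of her view, she sends a message to each other player, and may attack if she has not yet done so. Messages are rich enough to carry a view. Players may randomize using seeds that are independent of the state.

The attack \emph{succeeds} if $q=1$ and each $i$ attacks by time $\hat t_i$. It \emph{fails} if someone attacks and it does not succeed. Every player receives $1$ upon success, $-L$ upon failure, and $0$ if nobody attacks, where $L\in(0,\infty]$. We call the common expected payoff the \emph{welfare}, use the convention $0\cdot\infty=0$, and write
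\[
p\eqdef\frac{L}{1+L}\qquad(p\eqdef1\text{ if }L=\infty).
\]
The games of \citet{GM24}, which we call \emph{GM games}, have two players $\alpha$ and $\beta$, horizon $100$, deadlines $49$ and $99$, and finitely many states. In them, a player's signals are blank, except that one of them may reveal $q$. Their parameter $U$ is our $-L$.

\paragraph{Selves and knowledge} A \emph{self} is a pair $a=(i,s)$ with $i\in N$ and $0\le s<T$, standing for player $i$ at subjective time $s$. It is \emph{present} if $z_i+s<T$, and \emph{critical} if $s=\delta_i\eqdef\hat t_i-z_i$. Critical selves are present, but need not know that they are critical. A player born after her deadline has no critical self.

Knowledge is defined with respect to \emph{send-all} messaging, in which every message is the current view of its sender. Let $\F_{i,s}$ be generated by the resulting views of $i$ at subjective times $0,\ldots,s$, with an absent self having a dummy view. For an event $A\in\F$, let
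\[
K_aA\eqdef\{a\text{ is present}\}\cap\{\Pr(A\mid\F_a)=1\},\qquad
EA\eqdef\bigcap_{i\in N}\bigcup_{0\le s<T}\bigl(\{\delta_i=s\}\cap K_{(i,s)}A\bigr).
\]
Thus $K_aA$ is the largest event of $\F_a$ on which $a$ is present and $A$ holds. In particular, what is known is true, and is also known to later present selves of the same player. The event $EA$ says that everyone knows $A$ by her deadline.

\paragraph{Schedules} A \emph{schedule} is a tuple $\bar\tau=(\tau_i)_{i\in N}$ of random subjective times, possibly infinite, such that for every finite $s$, the event $\{\tau_i=s\}$ lies in $\F_{i,s}$ and $(i,s)$ is present on it. Write $\{\bar\tau\le\bar\delta\}$ for the event that $\tau_i\le\delta_i$ for all $i$. The \emph{attack event} and \emph{success event} of $\bar\tau$ are
\[
A(\bar\tau)\eqdef\bigcup_{i\in N}\{\tau_i<\infty\},\qquad S(\bar\tau)\eqdef\{q=1\}\cap\{\bar\tau\le\bar\delta\}.
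\]
The following reduction is Lemma~9 of \citet{GM24}, adapted to our model.

\begin{lemma}[Simulation]\label{lem:sim}
The subjective attack times of any pure strategy profile form a schedule, and every schedule arises in this way.
\end{lemma}

\begin{proof}
Fix a pure profile. A player's send-all view determines her view under this profile, as follows. Each message in it is a send-all view of its sender. Convert that view recursively, and apply the sender's strategy to recover the actual message. The recursion ends because delays are positive. Hence each attack decision is a measurable function of the send-all view. Conversely, a schedule is implemented by sending all and attacking at~$\tau_i$.
\end{proof}

For finite $L$, a schedule with attack event $A$ and success event $S$ has welfare
\begin{equation}\label{eq:welfare}
\Pr(S)-L\Pr(A\setminus S)=(1+L)\bigl(\Pr(S)-p\Pr(A)\bigr).
\end{equation}

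\subsection{Common Knowledge and Common Belief without Simultaneity}

Fix a schedule $\bar\tau$ and $b\in(0,1]$. The events ``$i$ at $\tau_i$ $b$-believes $A$'' and ``everyone does'' are
\[
B_i^bA\eqdef\bigcup_{0\le s<T}\bigl(\{\tau_i=s\}\cap\{\Pr(A\mid\F_{i,s})\ge b\}\bigr),\qquad B^bA\eqdef\bigcap_{i\in N}B_i^bA.
\]
For an event $\phi$, put $\chi_0\eqdef\Omega$ and $\chi_{m+1}\eqdef B^b(\phi\cap\chi_m)$. \emph{Common $b$-belief} of $\phi$ at $\bar\tau$ is the event $C^b_{\bar\tau}\phi\eqdef\bigcap_m\chi_m$. Since $B^b$ is monotone and commutes with decreasing countable intersections, $C^b_{\bar\tau}\phi$ is a fixed point of $\chi\mapsto B^b(\phi\cap\chi)$, and it contains every $\chi$ with $\chi\subseteq B^b(\phi\cap\chi)$. In GM games, $C^1_{\bar\tau}$ is common knowledge as defined by \citet[Lemma~3]{GM24}.\footnote{They allow local events that occur more than once. Passing to the first occurrence does not affect whether such an event occurs by the deadline, and can only enlarge common knowledge of a fact about the state. Schedules therefore suffice here. We consider only moments at which the player has been born.}

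We say that common $b$-belief is \emph{attainable} if $C^b_{\bar\tau}S(\bar\tau)$ has positive probability for some $\bar\tau$. In a GM game, let $\sigma^{\mathrm{CB}(b)}$ be the profile in which each $i$ sends all, and attacks at the first $s$ for which $\{\tau_i=s\}\cap C^b_{\bar\tau}S(\bar\tau)$ holds for some $\bar\tau$. The result that we extend is the following. Our proofs do not rely on it.

\begin{theorem}[{\citealp[Theorem~7 and Corollary~1]{GM24}}]\label{thm:gm}
In a GM game with $L=\infty$, the profile $\sigma^{\mathrm{CB}(1)}$ is a Nash equilibrium of maximum welfare. It never fails, and it succeeds wherever any other never-failing profile does. Its welfare is positive if and only if common $1$-belief is attainable.
\end{theorem}

\section{Of Optimists and Pessimists}\label{sec:degree}

\subsection{The Degree of Common Knowledge}

Fix an event $\phi$, and let $G\eqdef\phi\cap\bigcap_i\{\delta_i\ge0\}$ be the event that $\phi$ holds and everyone is born by her deadline. In the next definition, $\nu$ and $\mu$ are lotteries that select the optimist and the pessimist, respectively, breaking any ties.

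\begin{definition}[Assessment]\label{def:assessment}
An \emph{assessment} of $\phi$ consists of $[0,1]$-valued random variables $x_a,\mu_a,\nu_a$ for each self $a$ such that, with $\lambda\eqdef\sup_ax_a$:
\begin{enumerate}
\item[(A1)] The \emph{confidence} $x_a$ is $\F_a$-measurable, and is $0$ when $a$ is absent.
\item[(A2)] $\sum_a\nu_a=1$, and $\nu_a>0$ only if $x_a=\lambda$.
\item[(A3)] $\sum_a\mu_a=\ind_G$, and $\mu_a>0$ only if $a$ is critical and has the least confidence among the critical selves.
\item[(A4)] $\EE[\mu_a\mid\F_a]=x_a\cdot\EE[\nu_a\mid\F_a]$ for every $a$.
\end{enumerate}
\end{definition}

For a lone player with a single self, (A4) says that her confidence is her posterior for $\phi$. For a group, there may be many assessments, but they all agree on $\lambda$.

\begin{theorem}[Existence and Uniqueness]\label{thm:exist}
Every event $\phi$ has an assessment, and all assessments of $\phi$ have the same $\lambda$.
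\end{theorem}

\begin{definition}[Degree of Common Knowledge]
We call $\lambda$ the \emph{degree of common knowledge} of $\phi$, and write $\Lambda_c\eqdef\{\lambda\ge c\}$ for $c\in(0,1]$.
\end{definition}

We prove \cref{thm:exist} after establishing our main tool.

\subsection{Induction Rule}

The usual Induction Rule says that an event that is evident to everyone and implies $\phi$ makes $\phi$ common knowledge. Its graded version says that if this premise holds on a fraction $c$ of an event, then the degree of common knowledge averages at least $c$ on that event.

\begin{lemma}[Induction Rule]\label{lem:induction}
Fix an assessment of $\phi$. For every event $A$,
\begin{equation}\label{eq:induction}
\Pr(\phi\cap EA)\le\EE[\lambda\ind_A].
\end{equation}
For every $c\in(0,1]$, equality holds for $A=\Lambda_c$, and moreover $\Lambda_c=\bigcup_aK_a\Lambda_c$.
\end{lemma}

\begin{proof}
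On $\phi\cap EA\subseteq G$, every critical self knows $A$. Using (A3), (A4), and (A2) in turn,
\[
\Pr(\phi\cap EA)\le\sum_a\EE[\mu_a\ind_{K_aA}]=\sum_a\EE[\nu_ax_a\ind_{K_aA}]\le\EE[\lambda\ind_A].
\]
By (A1), $\{x_a\ge c\}\subseteq K_a\Lambda_c$. By (A2), the supremum defining $\lambda$ is attained, and so $\Lambda_c=\bigcup_aK_a\Lambda_c$. Finally, if $\mu_a>0$ and $x_a\ge c$, then by (A3), $G$ holds and every critical self has confidence at least $c$, so that $\phi\cap E\Lambda_c$ holds. Therefore,
\[
\EE[\lambda\ind_{\Lambda_c}]=\sum_a\EE[\nu_ax_a\ind_{\{x_a\ge c\}}]=\sum_a\EE[\mu_a\ind_{\{x_a\ge c\}}]\le\Pr(\phi\cap E\Lambda_c).\qedhere
\]
\end{proof}

For existence, we use the minimax theorem of \citet{Fan53}: if $X$ is a compact convex subset of a Hausdorff topological vector space, $Y$ is convex, and $\Phi:X\times Y\to\mathbb R$ is concave and upper semicontinuous in $x$ and convex in $y$, then $\max_x\inf_y\Phi=\inf_y\max_x\Phi$.

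\begin{proof}[Proof of \cref{thm:exist}]
Uniqueness: By \cref{lem:induction}, for every $A$,
\[
\Pr(\phi\cap EA)-c\Pr(A)\le\EE[(\lambda-c)\ind_A]\le\EE[(\lambda-c)^+],
\]
with equalities for $A=\Lambda_c$. The second inequality is strict unless $A\subseteq\Lambda_c$. Hence $\Lambda_c$ is the largest maximizer of the left-hand side, which does not depend on the assessment. The events $\Lambda_c$ for rational $c$ determine $\lambda$.

Existence: Let $X$ be the set of $[0,2]$-valued families $x$ that satisfy (A1). Let $Y$ be the set of nonnegative families $(\mu,\nu)$ such that $\sum_a\nu_a\le1$, $\sum_a\mu_a=\ind_G$, and $\mu_a=0$ when $a$ is not critical. Both sets are convex, and compact in the product of the weak topologies of $L^2$. (The constraint on $\sum_a\mu_a$ is closed because it involves only finitely many selves on each of the events $\{\max_i\delta_i\le m\}$, which cover $\Omega$.) Define
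\[
\Phi(x;\mu,\nu)\eqdef\sum_a\EE\bigl[\mu_ax_a-\tfrac12\nu_ax_a^2\bigr].
\]
This is linear in $(\mu,\nu)$. Each term is concave and norm-continuous in $x_a$, and hence weakly upper semicontinuous. The series converges uniformly in $x$, so $\Phi$ is upper semicontinuous in $x$ and the minimax theorem applies. Furthermore, $\max_x\Phi$ can be computed term by term, so it is a sum of nonnegative lower semicontinuous functions and attains its minimum on $Y$. Thus $\Phi$ has a saddle point $(x;\mu,\nu)$. Let $\lambda=\sup_ax_a$.

Since $(\mu,\nu)$ minimizes $\Phi(x;\cdot)$, condition (A3) holds and $\sum_a\nu_ax_a^2=\lambda^2$. The latter gives (A2) on $\{\lambda>0\}$. Since $x$ maximizes $\Phi(\cdot\,;\mu,\nu)$, wherever $a$ is present $x_a$ maximizes $\EE[\mu_a\mid\F_a]\,\xi-\frac12\EE[\nu_a\mid\F_a]\,\xi^2$ over $\xi\in[0,2]$. As $\mu_a\ge0$, this gives
\begin{equation}\label{eq:foc}
\EE[\mu_a\mid\F_a]\ge\EE[\nu_ax_a\mid\F_a],\qquad\text{with equality on }\{x_a<2\}.
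\end{equation}
Where $a$ is absent, both sides vanish. On $\{\lambda=0\}$, add the missing mass of $\nu$ to any fixed self. This gives (A2) everywhere and preserves \eqref{eq:foc}. Now
\[
\EE[\lambda\ind_{\{\lambda>1\}}]=\sum_a\EE[\nu_ax_a\ind_{\{x_a>1\}}]\le\sum_a\EE[\mu_a\ind_{\{x_a>1\}}]\le\Pr(\lambda>1),
\]
which forces $\lambda\le1$. So all confidences lie in $[0,1]$, and \eqref{eq:foc} is (A4).
\end{proof}

\subsection{Degree One}

We conclude this section by verifying that the top of our scale is common knowledge in the sense of \citet{GM24}, attained by the deadlines.

\begin{proposition}[Degree One Is Common Knowledge]\label{prop:one}
For every schedule $\bar\tau$,
\[
C^1_{\bar\tau}\bigl(\phi\cap\{\bar\tau\le\bar\delta\}\bigr)\subseteq\Lambda_1.
\]
Equality holds when each $\tau_i$ is the first subjective time at which $i$ knows $\Lambda_1$.
\end{proposition}

\begin{proof}
Let $C$ be the left-hand side. By the fixed-point property, on $C$ the event $\phi$ holds and each $i$ knows $C$ at $\tau_i\le\delta_i$. So $C\subseteq\phi\cap EC$, and \eqref{eq:induction} gives $\Pr(C)\le\EE[\lambda\ind_C]$, that is, $C\subseteq\Lambda_1$.

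Conversely, $\Pr(\phi\cap E\Lambda_1)=\Pr(\Lambda_1)$ by \cref{lem:induction}, and $E\Lambda_1\subseteq\Lambda_1$. Hence $\Lambda_1=\phi\cap E\Lambda_1$. For the stated schedule we therefore have $\Lambda_1\subseteq\phi\cap\{\bar\tau\le\bar\delta\}$ and $\Lambda_1\subseteq B^1\Lambda_1$, and so $\Lambda_1\subseteq C$.
\end{proof}

\section{Characterizing Equilibria at All Stakes}\label{sec:game}

From now on, $\lambda$ is the degree of common knowledge of $\{q=1\}$. Recall that its definition makes no reference to $L$. Let $\sigma^p$ be the profile in which each player sends all, and attacks at the first moment at which she knows $\Lambda_p$. Off-path behavior is arbitrary.

\begin{theorem}[Equilibrium Characterization]\label{thm:main}
In every coordinated-attack game and for every $L\in(0,\infty]$:
\begin{enumerate}
\item The profile $\sigma^p$ is a Nash equilibrium and maximizes welfare among all strategy profiles. Its welfare is
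\[
\EE\bigl[\max\{0,\ \lambda-(1-\lambda)L\}\bigr].
\]
\item Under $\sigma^p$, someone attacks exactly on $\{\lambda\ge p\}$, and the probability of success is $\EE[\lambda\ind_{\{\lambda\ge p\}}]$.
\item Under every welfare-maximizing profile, someone attacks on $\{\lambda>p\}$, nobody attacks on $\{\lambda<p\}$, and the attack succeeds only where it succeeds under $\sigma^p$. If $L=\infty$, the same holds for every profile that never fails.
\item No profile that fails with at most the probability with which $\sigma^p$ fails succeeds with greater probability than $\sigma^p$.
\end{enumerate}
\end{theorem}

\begin{corollary}\label{cor:positive}
For finite $L$, an equilibrium with positive welfare exists if and only if $\Pr(\lambda>p)>0$. For $L=\infty$, one exists if and only if $\Pr(\lambda=1)>0$.
\end{corollary}

\cref{thm:main} contains \cref{thm:gm}. Indeed, on $\{\tau_i=s\}\cap C^1_{\bar\tau}S(\bar\tau)$ the self $(i,s)$ knows $C^1_{\bar\tau}S(\bar\tau)$, so by the two parts of \cref{prop:one}, the profiles $\sigma^1$ and $\sigma^{\mathrm{CB}(1)}$ attack at the same moments. Before proving the theorem, we revisit the generals from the introduction.

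\begin{example}
Both players are born at time $0$, and $\alpha$ immediately observes $q$, which is uniform. All messages from $\beta$ are lost. Independently of $q$, the messages from $\alpha$ are all lost with probability $\varepsilon$, and otherwise all take one period. Let $c=1/(1+\varepsilon)$. Give the critical self of $\alpha$ confidence $cq$. Give the critical self of $\beta$ confidence $0$ if she has heard that $q=0$, and $c$ otherwise. All other selves have confidence $0$.

Among the two critical selves, let the optimist be $\alpha$ if $q=1$ and $\beta$ if $q=0$. When $q=1$, let the pessimist be $\alpha$, except that if the messages are lost then it is $\beta$ with probability $c$. Condition (A4) reads $1-\varepsilon c=c\cdot1$ for $\alpha$ when $q=1$, reads $c/2=c\cdot\frac12$ for $\beta$ when she has heard nothing, and reads $0=0$ otherwise. So $\lambda=c$ unless $\beta$ hears that $q=0$. Hence it is optimal for $\beta$ to attack upon silence whenever $L\le1/\varepsilon$.
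\end{example}

\begin{proof}[Proof of \cref{thm:main}]
Consider a pure profile. By \cref{lem:sim} it induces a schedule $\bar\tau$, with attack event $A$ and success event $S$. The event $\{\tau_i\le s\}$ lies in $\F_{i,s}$ and is contained in $A$, so a player who has attacked knows $A$. With \cref{lem:induction}, this yields
\begin{equation}\label{eq:key}
S\subseteq\{q=1\}\cap EA\qquad\text{and}\qquad\Pr(S)\le\EE[\lambda\ind_A].
\end{equation}
Under $\sigma^p$, the attack event is $\bigcup_aK_a\Lambda_p$ and the success event is $\{q=1\}\cap E\Lambda_p$. Part~2 therefore follows from \cref{lem:induction}.

Let $L<\infty$. By \eqref{eq:key},
\begin{equation}\label{eq:regret}
\Pr(S)-p\Pr(A)\le\EE[(\lambda-p)\ind_A]=\EE[(\lambda-p)^+]-\EE\bigl[|\lambda-p|\,\ind_{A\triangle\Lambda_p}\bigr].
\end{equation}
By Part~2, for $\sigma^p$ the left-hand side equals $\EE[(\lambda-p)^+]$. So by \eqref{eq:welfare}, $\sigma^p$ is optimal among pure profiles, and its welfare is as stated because $(1+L)(\lambda-p)=\lambda-(1-\lambda)L$. By \eqref{eq:regret}, every optimal pure profile has $\{\lambda>p\}\subseteq A\subseteq\Lambda_p$, and then $S\subseteq\{q=1\}\cap E\Lambda_p$ by \eqref{eq:key}.

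Let $L=\infty$. By Part~2, $\sigma^1$ never fails and has welfare $\Pr(\Lambda_1)$. A profile that fails with positive probability has welfare $-\infty$. A pure profile that never fails has $S=A$, so \eqref{eq:key} gives $S=A\subseteq\Lambda_1$.

These conclusions extend to randomized profiles by conditioning on the seeds. Since all players have the same payoff, a welfare-maximizing profile is a Nash equilibrium. This proves Parts~1 and~3. A profile violating Part~4 would have greater welfare than $\sigma^p$.
\end{proof}

\cref{cor:positive} is immediate from Part~1.

\section{The Limits of Common Belief}\label{sec:belief}

We now examine the suggestion that common belief characterizes the best equilibrium when $L$ is finite. \citet{GM24} do not spell out the intended statement. We read it as \cref{thm:gm} with common $1$-belief replaced by common $b$-belief for a suitable $b$.

Our examples are \emph{one-shot games}. In these, all players are born at time $0$. Each player $i$ learns a \emph{type} $\theta_i$ from a finite set at a fixed time $r$, and learns nothing else. The deadlines are constants that are at least $r$, and the joint distribution of $q$ and the types is arbitrary. We specify this distribution by unnormalized weights.

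Two-player one-shot games can be realized using delays alone. Encode $\theta_i$ as a subset of $\{0,\ldots,r-1\}$. Let the messages sent to $i$ at the times in this subset arrive at time $r$, and let all other messages to $i$ be lost. Every message that arrives was sent before its sender learned anything, so under send-all messaging $i$ learns exactly $\theta_i$. With $r=49$, this gives GM games with up to $2^{49}$ types per player. Later deadlines and a longer horizon accommodate any number of types.

\subsection{No Level of Common Belief Is Right}

\begin{proposition}\label{prop:counter}
For every $L<\infty$ there is a GM game with five states in which $\sigma^{\mathrm{CB}(b)}$ does not maximize welfare for any $b\in(0,1]$.
\end{proposition}

\begin{proof}
Let $w=3L/2$. Two states $g,g'$ have $q=1$ and weight $w$ each, and three states $f_\alpha,f_\beta,f'$ have $q=0$ and weight $1$ each. The types of $\alpha$ are $\{g,f_\alpha\}$, $\{f_\beta\}$, and $\{g',f'\}$. The types of $\beta$ are $\{g,f_\beta\}$, $\{f_\alpha\}$, and $\{g',f'\}$.

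Success at $g$ entails failure at both $f_\alpha$ and $f_\beta$, for a total of $w-2L<0$. Success at $g'$ entails failure only at $f'$, for a total of $w-L>0$. So under every welfare-maximizing profile, the players attack at $g'$ and nobody attacks at $g$.

No self ever assigns probability greater than $b_0\eqdef w/(1+w)$ to $\{q=1\}$. Hence for $b>b_0$, the profile $\sigma^{\mathrm{CB}(b)}$ never attacks. For $b\le b_0$, take $\tau_\alpha=\tau_\beta=r$. Then $\{g\}\subseteq B^b(S(\bar\tau)\cap\{g\})$, so $g\in C^b_{\bar\tau}S(\bar\tau)$ and $\sigma^{\mathrm{CB}(b)}$ attacks at~$g$.
\end{proof}

The proof also applies if common belief is defined as $\bigcap_{m\ge1}(B^b)^m\phi$, since this event lies between $C^b_{\bar\tau}\phi$ and $B^b\phi$. Common belief cannot tell $g$ from $g'$ because it ignores whether the players fear the same failure or different ones. The degree of common knowledge can: it is $w/(w+2)$ at $g$ and $w/(w+1)$ at $g'$.

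\subsection{Sharp Thresholds}

\begin{theorem}[Common Belief and Positive Welfare]\label{thm:thresholds}
Fix $n\ge2$, $L<\infty$, and $b\in(0,1]$, and consider all $n$-player games with loss $L$.
\begin{enumerate}
\item Attainability of common $b$-belief always implies the existence of an equilibrium with positive welfare if and only if $b>nL/(1+nL)$.
\item The existence of an equilibrium with positive welfare always implies attainability of common $b$-belief if and only if $b\le p/n$.
\end{enumerate}
\end{theorem}

Since $p/n<nL/(1+nL)$, no level of common belief is both necessary and sufficient.

\begin{proof}
By \cref{thm:main}, an equilibrium with positive welfare exists if and only if some schedule has positive welfare.

Part 1, ``if'': Suppose that $C=C^b_{\bar\tau}S(\bar\tau)$ has positive probability. Let $S'=S(\bar\tau)\cap C$ and $Z_i=B_i^bS'$, so that $C=\bigcap_iZ_i$. Let $i$ attack at $\tau_i$ on $Z_i$, and never otherwise. This is a schedule with success event $S'$, and $\Pr(S')\ge b\Pr(Z_i)>0$ for each $i$. It fails with probability at most
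\[
\sum_i\bigl(\Pr(Z_i)-\Pr(S')\bigr)\le n\,\frac{1-b}{b}\Pr(S')<\frac{\Pr(S')}{L},
\]
so its welfare is positive.

Part 1, ``only if'': Take a one-shot game with a state $g$ of weight $nL$ in which $q=1$, and states $(f_i)_{i\in N}$ of weight $1$ each in which $q=0$. Player $i$ learns whether the state is in $\{g,f_i\}$. As in \cref{prop:counter}, common $b$-belief is attained at $g$ for every $b\le nL/(1+nL)$. But success at $g$ entails failure at every $f_i$, so no schedule has positive welfare.

Part 2, ``if'': Let $\bar\tau$ have positive welfare, so that its attack and success events satisfy $\Pr(S)>p\Pr(A)$. Let $(\chi_m)$ be the sequence defining $C^b_{\bar\tau}S$. Put $Z_{i,0}=\{\tau_i<\infty\}$ and $Z_{i,m+1}=B_i^b(S\cap\chi_m)$. These events decrease in $m$; let $D_{i,m}=Z_{i,m}\setminus Z_{i,m+1}$. The event $D_{i,m}\cap\{\tau_i=s\}$ lies in $\F_{i,s}$, and on it $\Pr(S\cap\chi_m\mid\F_{i,s})<b$. Hence $\Pr(S\cap\chi_m\cap D_{i,m})\le b\Pr(D_{i,m})$. Every state in $(S\cap\chi_m)\setminus\chi_{m+1}$ lies in $D_{i,m}$ for some $i$. Therefore,
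\[
\Pr(S\setminus C^b_{\bar\tau}S)\le b\sum_i\sum_m\Pr(D_{i,m})\le nb\Pr(A)\le p\Pr(A)<\Pr(S),
\]
and common $b$-belief is attainable.

Part 2, ``only if'': Let $b>p/n$. Choose $b_0$ with $p/n<b_0<\min\{b,1/n\}$, and let $\rho=b_0/(1-b_0)$, so that $(n-1)\rho<1$. Build a tree of height $h$ whose edges are labeled by players. The root has one child edge for each player. Every other vertex of depth less than $h$ has one child edge for each player other than the label of its parent edge.

The states are the vertices, with weight $\rho^d$ at depth $d$, and one extra state that is so heavy that the whole tree has probability less than $b$. Let $q=0$ at the root and at the extra state, and $q=1$ elsewhere. The types of $i$ are the pairs of vertices joined by an edge labeled $i$, and all remaining states as singletons. As $h\to\infty$, the weight of $\{q=1\}$ tends to
\[
\frac{n\rho}{1-(n-1)\rho}=\frac{nb_0}{1-nb_0}>\frac{p}{1-p}=L.
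\]
So for large $h$, attacking throughout the tree at time $r$ has positive welfare.

Now fix any schedule, and let $V_j$ be the set of vertices of depth greater than $j$. We claim that $B^bV_j\subseteq V_{j+1}$ for all $j\ge0$. Nobody $b$-believes $V_j$ before time $r$, or at the extra state. At the root, every type assigns $V_j$ probability at most $\rho/(1+\rho)=b_0$. At a vertex of depth between $1$ and $j+1$, so does the player who labels its parent edge, because the parent is not in $V_j$. This proves the claim. Since $S(\bar\tau)\subseteq V_0$, induction gives $\chi_m\subseteq V_m$ for $m\ge1$. Thus $\chi_h=\emptyset$, and common $b$-belief is not attainable.
\end{proof}

\section{How Deep Must the Generals Reason?}\label{sec:depth}

Common knowledge is both a fixed point and the limit of a hierarchy. In this section we show that the same is true of its degree. Throughout, $T$ and $L$ are finite.

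We count orders of beliefs by passages from one player to another, so a player's reasoning about her own past and future beliefs is free. Let $\HH^0$ be generated by $q$, the birth dates, and the deadlines. For $k\ge1$, let $(\G^k_{i,s})_s$ be the smallest filtration such that
\begin{equation}\label{eq:closed}
\Pr(Z\mid\F_{i,s})\text{ is $\G^k_{i,s}$-measurable for all $s$ and all }Z\in\HH^{k-1}\vee\G^k_{i,T-1},
\end{equation}
and let $\HH^k\eqdef\HH^{k-1}\vee\bigvee_i\G^k_{i,T-1}$. The filtration $(\F_{i,s})_s$ has property \eqref{eq:closed}, and the property is preserved by intersections. So $\G^k_{i,s}$ is well defined, is contained in $\F_{i,s}$, and increases with $k$.\footnote{Closing a filtration under its own predictions in this way follows \citet{HK84}.} In a one-shot game this is the usual hierarchy of \citet{MZ85}: $\G^k_{i,s}$ is trivial for $s<r$, and for $s\ge r$ it is generated by the posteriors $\Pr(Z\mid\theta_i)$ with $Z\in\HH^{k-1}$. A schedule has \emph{depth} $k$ if $\{\tau_i=s\}\in\G^k_{i,s}$ for all $i$ and $s$.

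\begin{theorem}[Depth and Stakes]\label{thm:depth}
Let $n\ge2$, $k\ge1$, and $L<\infty$.
\begin{enumerate}
\item In every $n$-player game with a finite horizon, some schedule of depth $k$ has welfare within $48(1+L)(\ln n)/k$ of that of $\sigma^p$.
\item There is an $n$-player one-shot game in which $\sigma^p$ has welfare at least $L/(2k+L+1)$, while no schedule of depth $k$ has positive welfare.
\end{enumerate}
\end{theorem}

Never attacking loses at most $1$, so for fixed $n$ and $L\ge1$ the worst-case loss is $\Theta(\min\{1,L/k\})$. Also, if $\Pr(\lambda=p)=0$, then by \eqref{eq:regret} the attack events of the schedules in Part~1 converge in probability to $\Lambda_p$. Hence $\lambda$ is measurable with respect to $\bigvee_k\HH^k$.

The proof of Part~1 has three steps. We first relax schedules to fractional plans. We then define an iteration on plans that uses one more order of beliefs in each round. Finally, we show that the iteration converges at a rate that does not depend on the prior or the horizon.

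\begin{proof}[Proof of \cref{thm:depth}, Part 1]
\emph{Step 1: Plans.} A \emph{plan} assigns to each $i$ a nondecreasing $[0,1]$-valued process $(\xi_{i,s})_{0\le s<T}$ adapted to $(\F_{i,s})_s$. It has depth $k$ if each process is adapted to $(\G^k_{i,s})_s$. Set $\xi_{i,s}=0$ for $s<0$. The \emph{trace} of the plan is the random vector $x=(u,v)\in[0,1]^{2n}$ given by $u_i=\xi_{i,\delta_i}$ and $v_i=\xi_{i,T-1-z_i}$. Let $X$ be the convex set of all traces, and let
\[
F(x)\eqdef\EE\bigl[q\min_iu_i-p\max_iv_i\bigr].
\]
Let $x^*$ be the trace of the plan $\xi_{i,s}=\ind_{\{\tau_i\le s\}}$, where $\bar\tau$ is the schedule of $\sigma^p$. By \eqref{eq:welfare}, the welfare of $\sigma^p$ is $(1+L)F(x^*)$.

Given a plan of depth $k$ with trace $x$, and given $c\in(0,1]$, let $i$ attack at her first present self with $\xi_{i,s}\ge c$. The event that $(i,s)$ is present lies in $\HH^0\cap\F_{i,s}\subseteq\G^1_{i,s}$, so this schedule has depth $k$. Its success event is $\{q\min_iu_i\ge c\}$ and its attack event is $\{\max_iv_i\ge c\}$. Its welfare, averaged over uniform $c$, is therefore $(1+L)F(x)$. So it suffices to find a plan of depth $k$ with $F(x)\ge F(x^*)-48(\ln n)/k$.

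\emph{Step 2: The iteration.} Operations on vectors are coordinatewise, and $\ip{f}{f'}$ denotes the expected scalar product. Let $Y$ be the set of random vectors in $\mathbb R^{2n}$ each of whose two halves is a probability vector, and let $\gamma=(q,\ldots,q,-p,\ldots,-p)$. Then $F(x)=\min_{y\in Y}\ip{\gamma x}{y}$. Start from $x^0=g^0=0$ and $y^0=(1/n,\ldots,1/n)$, and define
\begin{align*}
y^{j+1}&\propto y^j\exp\bigl(-(\gamma x^j+g^j)/23\bigr)\quad\text{(normalizing each half)},\\
x^{j+1}&\in\operatorname*{arg\,min}_{x\in X}\ \tfrac12\ip{y^{j+1}}{x^2}-\ip{x^jy^j+\gamma y^{j+1}}{x},\\
g^{j+1}&=(x^{j+1}-x^j)\bigl(\gamma+\tfrac12(x^{j+1}+x^j)\bigr).
\end{align*}
Here $x^2$ is the coordinatewise square of $x$. The minimum is attained, because the objective is a convex, norm-continuous function of the plan, and the plans form a weakly compact convex set in $L^2$.

We claim that $x^{j}$ can be taken to be the trace of a plan of depth $j$. Assume inductively that $x^j,y^j,g^j$ are $\HH^j$-measurable; then so is $y^{j+1}$. Take a minimizing plan $\xi$, fix $i$, and let $\mathcal M=\HH^j\vee\G^{j+1}_{i,T-1}$ and $\xi'_{i,s}=\EE[\xi_{i,s}\mid\G^{j+1}_{i,s}]$. For $Z\in\mathcal M$, property \eqref{eq:closed} gives
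\[
\EE[\xi_{i,s}\ind_Z]=\EE[\xi_{i,s}\Pr(Z\mid\F_{i,s})]=\EE[\xi'_{i,s}\Pr(Z\mid\F_{i,s})]=\EE[\xi'_{i,s}\ind_Z].
\]
So $\xi'_{i,s}=\EE[\xi_{i,s}\mid\mathcal M]$, which is nondecreasing in $s$. As $\delta_i$ and $z_i$ are $\mathcal M$-measurable, replacing $\xi_i$ by $\xi'_i$ replaces $(u_i,v_i)$ by its conditional expectation given $\mathcal M$. The coefficients of the objective are $\mathcal M$-measurable, so by Jensen's inequality the objective does not increase. Doing this for every $i$ proves the claim, and makes $x^{j+1}$ and $g^{j+1}$ measurable with respect to $\HH^{j+1}$.

\emph{Step 3: Convergence.} For $w=(x,y)$, let $R(w)=\ip{y}{\frac12x^2+23\ln y}$. For $y>0$, its pointwise gradient is $\nabla R(w)=(xy,\ \frac12x^2+23\ln y+23)$, and its Bregman divergence on $X\times Y$ is
\begin{align*}
D(w',w)&\eqdef R(w')-R(w)-\ip{\nabla R(w)}{w'-w}\\
&=\tfrac12\ip{y'}{(x'-x)^2}+\ip{x(x'-x)}{y'-y}+23\ip{y'}{\ln(y'/y)}.
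\end{align*}
Let $H(y,y')=\ip{\sqrt y-\sqrt{y'}}{\sqrt y-\sqrt{y'}}$. From $\ln t\le t-1$ we have $\ip{y'}{\ln(y'/y)}\ge H(y,y')$. For real numbers $d\in[0,1]$ and $c,c',m\ge0$, with $h=|\sqrt c-\sqrt{c'}|$,
\[
md\,|c-c'|\le md\,(2\sqrt c\,h+h^2)\le\tfrac14cd^2+(4m^2+m)h^2.
\]
Let $\eta_0=0$ and $\eta_j=\frac14\ip{y^j}{(x^j-x^{j-1})^2}$ for $j\ge1$, and note that $|g^j|\le2|x^j-x^{j-1}|$. Applying the last display with $m=1$ and with $m=2$, respectively, gives
\begin{align}
D(w',w)&\ge\tfrac14\ip{y'}{(x'-x)^2}+18H(y,y'),\label{eq:D}\\
|\ip{g^j}{y-y^j}|&\le\eta_j+18H(y,y^j)\qquad\text{for all }y\in Y.\label{eq:g}
\end{align}
Fix $y\in Y$, write $w^*=(x^*,y)$ and $w^j=(x^j,y^j)$, and let
\[
\Psi_j\eqdef D(w^*,w^j)+\ip{g^j}{y-y^j}+\eta_j.
\]
By \eqref{eq:D} and \eqref{eq:g}, $\Psi_j\ge0$. Also, $\Psi_0\le1+46\ln n\le48\ln n$.

The first-order condition for $x^{j+1}$ and the definitions of $y^{j+1}$ and $g^{j+1}$ give
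\begin{align*}
\ip{x^{j+1}y^{j+1}-x^jy^j}{x^*-x^{j+1}}&\ge\ip{\gamma y^{j+1}}{x^*-x^{j+1}},\\
\ip{\tfrac12(x^{j+1})^2-\tfrac12(x^j)^2+23\ln\tfrac{y^{j+1}}{y^j}}{y-y^{j+1}}&=\ip{g^{j+1}-g^j-\gamma x^{j+1}}{y-y^{j+1}}.
\end{align*}
The left-hand sides add up to
\[
\ip{\nabla R(w^{j+1})-\nabla R(w^j)}{w^*-w^{j+1}}=D(w^*,w^j)-D(w^*,w^{j+1})-D(w^{j+1},w^j).
\]
Rearranging, we obtain
\begin{multline*}
\ip{\gamma x^*}{y^{j+1}}-\ip{\gamma x^{j+1}}{y}\\
\le\Psi_j-\Psi_{j+1}-\bigl[D(w^{j+1},w^j)-\eta_{j+1}+\eta_j+\ip{g^j}{y^{j+1}-y^j}\bigr].
\end{multline*}
The bracket is nonnegative by \eqref{eq:D} and \eqref{eq:g}, and $\ip{\gamma x^*}{y^{j+1}}\ge F(x^*)$. Summing over $j=0,\ldots,k-1$, the average $\bar x=\frac1k\sum_{j=1}^kx^j$ satisfies $F(x^*)-\ip{\gamma\bar x}{y}\le48(\ln n)/k$. This holds for every $y\in Y$, and $\bar x$ is the trace of a plan of depth $k$, as required.
\end{proof}

\begin{proof}[Proof of \cref{thm:depth}, Part 2]
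Take two paths $v_0^+,\ldots,v_{k+1}^+$ and $v_0^-,\ldots,v_{k+1}^-$. Vertices with even index are types of $\alpha$, and those with odd index are types of $\beta$. Any further players learn the type of $\beta$. A state is an edge $e_j^\pm=\{v_j^\pm,v_{j+1}^\pm\}$ together with a prospect. The edge $e_0^+$ has weight $L$ and $q=1$. The edge $e_0^-$ has weight $1$ and $q=0$. The other $2k$ edges are \emph{neutral}: each has weight $1$, and on it $q=1$ with probability $p$. A joint timely attack on a neutral edge earns $0$. So attacking on the $+$ path alone gives welfare $L/(2k+L+1)$.

By induction on $h$, for all $j>h$ the $\sigma$-algebra $\HH^h$ does not separate $(e_j^+,q)$ from $(e_j^-,q)$, and the types $v_j^+$ and $v_j^-$ have the same beliefs up to order $h$. Indeed, this is clear for $h=0$. If it holds for $h$ and $j>h+1$, then $v_j^+$ and $v_j^-$ consider possible only corresponding edges of index greater than $h$, with equal probabilities. So they have the same posteriors on $\HH^h$, which gives both claims for $h+1$.

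Hence under a schedule of depth $k$, either both of $v_{k+1}^+$ and $v_{k+1}^-$ attack or neither does. In unnormalized terms, $e_0^+$ contributes at most $L$ to welfare, every other edge contributes at most $0$, and a neutral edge with exactly one attacking endpoint contributes $-L$. If both attack, then on the $-$ path either $v_1^-$ attacks, so that $e_0^-$ contributes $-L$, or some neutral edge contributes $-L$. If neither attacks, then on the $+$ path either $v_1^+$ does not attack, so that $e_0^+$ contributes at most $0$, or some neutral edge contributes $-L$. In each case the welfare is at most $0$.
\end{proof}

\section{Discussion}

For players with a common interest, everything that an information technology contributes to the value of a coordinated attack is summarized by one random variable. On a finite state space, this summary is also easy to compute. The event $\Lambda_p$ is the largest maximizer of $\Pr(\{q=1\}\cap EA)-p\Pr(A)$. Given the players' knowledge partitions, finding it is a maximum-weight closure problem, and hence takes a single minimum-cut computation \citep{Picard76}.

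The requirement that all players take part cannot be dropped from \cref{thm:main}. Suppose that a timely attack by either of two players suffices when $q=1$, and that each has type $0$ or $1$. Give the type pairs $(1,1)$, $(1,0)$, $(0,1)$, $(0,0)$ the weights $3,0,1,0$ with $q=1$, and the weights $0,1,2,100$ with $q=0$. For $L\ge1/2$, type $0$ should never attack. An attack by type $1$ of the first player alone earns $3-L$, by that of the second alone $4-2L$, and by both $4-3L$. So it is optimal to attack at $(1,0)$ when $L=2$ but not when $L=1/2$. The optimal attack events are then not the level sets of any single random variable.

Two questions remain open. We do not know the exact dependence on $n$ in \cref{thm:depth}, where for $L\ge1$ our bounds differ by a factor of order $\ln n$. We have also kept the assumption of \citet{GM24} that failure costs all players the same. When it does not, a player may gain by misreporting her view, and it would be interesting to know which epistemic notion then describes the best equilibria.

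\end{document}
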